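\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}_c}
\newtheorem*{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\title{A counting proof for the second closed geodesic\\
on bumpy Finsler spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rademacher and of Duan and Long
that a bumpy non-reversible Finsler metric on a rational homotopy sphere
has two geometrically distinct closed geodesics. It combines the
pigeonhole principle with one elementary index inequality and is the same
in all dimensions.
\end{abstract}

\section{Introduction}

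Every Finsler metric on a compact simply-connected manifold has a closed
geodesic, by the argument of Lusternik and Fet \cite{LF}. If the metric is
non-reversible there may be only finitely many, as Katok's examples on
spheres show, cf.\ \cite{Zi}. Finding a second one is already a problem,
because the iterates of the first one form infinitely many critical orbits
of the energy. On $S^2$ it was solved by Rademacher \cite{Ra1} for
\emph{bumpy} metrics, that is, metrics all of whose closed geodesics
(iterates included) are non-degenerate, and by Bangert and Long \cite{BL}
for all metrics. For $n\ge3$ the following result is due to Rademacher
\cite{Ra3} and, independently, to Duan and Long \cite{DL}.

\begin{theorem}
Let $M$ be a compact simply-connected manifold with the rational homotopy
type of $S^n$, $n\ge2$. Then every bumpy non-reversible Finsler metric on
$M$ has at least two geometrically distinct closed geodesics.
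\end{theorem}

Both proofs assume that there is only one prime closed geodesic $c$ and
then work out the sequence of indices $\ind(c^m)$ in detail. In \cite{Ra3}
an analysis of splitting numbers shows that the sequence is monotone, and
for $n\ge4$ the contradiction comes from the common index jump theorem of
Long and Zhu \cite{LZ}, which rests on simultaneous Diophantine
approximation. In \cite{DL} the linearized Poincar\'e map is brought into
one of five normal forms, and these are examined for even and for odd $n$.
The Theorem was later extended to all compact simply-connected manifolds by
Duan, Long and Wang \cite{DLW}, and to a large class of non-degenerate Reeb
flows by Abreu, Gutt, Kang and Macarini \cite{AGKM}.

The proof given here does not determine the index of any iterate. It needs
no normal forms, splitting numbers, monotonicity or Diophantine
approximation. The homology of the free loop space modulo rotations has on
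average $p$ generators in every $2n-2$ degrees, where $p$ is $n$ or $n+1$,
but it has only $p-1$ generators below degree $3n-3$. So one of the first
$p$ iterates of $c$ that contribute to homology has index at least $3n-3$.
The index exceeds the average index by \emph{strictly} less than $n-1$, so
this iterate has average index greater than $2n-2$. The iterates of $c$ are
then too sparse to produce the homology. We quote three classical facts,
which \cite{Ra3} also takes from the earlier literature: the local homology
of a non-degenerate closed geodesic, the Betti numbers of the loop space,
and Bott's formula.

The ingredients are not new. Comparing the average index with the growth of
the Betti numbers is the idea of Rademacher's average index identity
\cite{Ra1}. The strict index inequality is well known for the
Conley--Zehnder index, cf.\ \cite{SZ}; we include a direct proof. Two
earlier arguments are closest to ours. On the standard contact sphere a
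second closed orbit of a non-degenerate Reeb flow is easy to find, see
G\"urel \cite{Gu} and also Kang \cite{Ka}. There the strict inequality
would fail for the prime orbit itself, which is not so for geodesics. And
in the first of their cases Duan and Long \cite[(6.13)--(6.15)]{DL}, having
computed the indices of $c,\dots,c^{n-1}$, reach a contradiction at $c^n$
from the irrationality of the rotation angles. That step is an instance of
the strict inequality. Our contribution is the pigeonhole count, which
makes the computation and the division into cases unnecessary.

\section{Critical point theory}

Let $M$ be as in the Theorem, so that $\dim M=n$, and let $F$ be a Finsler
metric on $M$. Let $\Lambda$ be the space of $H^1$-loops
$\gamma:S^1=\R/\Z\to M$, and put
\[
E(\gamma)=\frac12\int_0^1F^2(\gamma'(t))\,dt,\qquad
\Lambda^a=\{\gamma\in\Lambda\,;\,E(\gamma)\le a\}.
\]
The energy $E$ is invariant under the $S^1$-action
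$(u.\gamma)(t)=\gamma(t+u)$. Its critical points outside $\Lambda^0$ are
the closed geodesics, and $\ind(c)$ denotes the Morse index of such a point
$c$. The iterate $c^m(t)=c(mt)$ has energy $m^2E(c)$. Closed geodesics are
\emph{geometrically distinct} if their oriented traces differ. Thus $F$ has
only one geometric closed geodesic precisely when there is a prime closed
geodesic $c$ such that the orbits $S^1.c^m$, $m\ge1$, contain all closed
geodesics. Homology is taken with rational coefficients.

\begin{dfn}
An iterate $c^m$ of a prime closed geodesic $c$ is \emph{good} if
$\ind(c^m)\equiv\ind(c)\pmod 2$.
\end{dfn}

\begin{lem}[{\cite[Prop.~2.2]{Ra1}, \cite[Satz~6.11]{Ra2}}]
\label{lem:local}
Let $F$ be bumpy, let $c$ be prime, and let $0<a<E(c^m)<b$. Suppose that
$S^1.c^m$ is the only critical orbit with energy in $[a,b]$. Then
\[
H_k(\Lambda^b/S^1,\Lambda^a/S^1)\cong
\begin{cases}
\Q&\text{if $c^m$ is good and $k=\ind(c^m)$,}\\
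0&\text{otherwise.}
\end{cases}
\]
\end{lem}

We recall the reason. Passing the critical level attaches the quotient of a
negative disc of dimension $\ind(c^m)$ by the isotropy group $\Z_m$. This
contributes to rational homology exactly if a generator of $\Z_m$ preserves
the orientation of the disc. Its fixed subspace has dimension $\ind(c)$, so
its determinant is $(-1)^{\ind(c^m)-\ind(c)}$.

\begin{pro}[{\cite[Thm.~2.4, Rem.~2.5]{Ra1}, cf.\ \cite{Hi}}]
\label{pro:betti}
The Betti numbers $b_k=\dim H_k(\Lambda/S^1,\Lambda^0/S^1)$ are given by
\[
\sum_{k\ge0}b_kt^k=\sum_{j\ge1}t^{(2j-1)(n-1)}\,Q(t),\qquad
Q(t)=1+t^2+\dots+t^{2n-2}+\varepsilon\,t^{n-1},
\]
where $\varepsilon=0$ for even $n$ and $\varepsilon=1$ for odd $n$.
\end{pro}

The series is usually written as
$t^{n-1}\bigl(\frac1{1-t^2}+\frac{t^d}{1-t^d}\bigr)$, with $d=2n-2$ for
even $n$ and $d=n-1$ for odd $n$. The form above is the one given by the
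round sphere. There the $j$-fold great circles have index $(2j-1)(n-1)$,
and modulo $S^1$ they form the Grassmannian of oriented $2$-planes in
$\R^{n+1}$, whose Poincar\'e polynomial is $Q$.

Put $p=Q(1)$ and $N(k)=b_0+\dots+b_{k-1}$. Each summand in
Proposition~\ref{pro:betti} accounts for $p$ generators and is the previous
one shifted by $2n-2$ degrees. The first summand has exactly one generator
in its top degree $3n-3$, and the second summand begins in that degree.
Hence
\begin{equation}\label{eq:N}
N(3n-3)=p-1,\qquad\lim_{k\to\infty}\frac{N(k)}{k}=\frac{p}{2n-2}.
\end{equation}
This is all that we use about the Betti numbers. The usual parity argument
turns $N$ into a count of iterates.

\begin{lem}\label{lem:count}
Let $F$ be bumpy with only one geometric closed geodesic, represented by
the prime closed geodesic $c$. Then for every $k$,
\[
N(k)=\#\{m\ge1\,;\ c^m\text{ is good and }\ind(c^m)<k\}.
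\]
\end{lem}

\begin{proof}
For $m\ge0$ put $a_m=(m+\frac12)^2E(c)$ and $Y_m=\Lambda^{a_m}/S^1$. There
is no critical value in $(0,a_0]$, so $H_*(Y_0,\Lambda^0/S^1)=0$. By
Lemma~\ref{lem:local}, all groups $H_*(Y_m,Y_{m-1})$ are concentrated in
degrees congruent to $\ind(c)$ modulo $2$. By induction the same holds for
$H_*(Y_m,Y_0)$, and the connecting homomorphisms of the triples
$(Y_m,Y_{m-1},Y_0)$ vanish. Passing to the direct limit gives
\[
H_*(\Lambda/S^1,\Lambda^0/S^1)\cong\bigoplus_{m\ge1}H_*(Y_m,Y_{m-1}).
\]
The right side has one generator of degree $\ind(c^m)$ for each good
iterate $c^m$.
\end{proof}

\section{Bott's formula and a strict index inequality}

Let $c$ be any closed geodesic, not necessarily prime. Consider the complex
$H^1$-vector fields $X$ along $c|[0,1]$ that are orthogonal to $c'$ in the
osculating metric $g_{c'}$. They carry the Hermitian index form
\[
\Hc(X,X)=\int_0^1\bigl(\,|\nabla X|^2-\langle RX,X\rangle\bigr)\,dt,
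\]
where $\nabla$ is the covariant derivative and $R$ the Jacobi operator
along $c$. For $|z|=1$ let $V_z$ be the subspace of fields with
$X(1)=zX(0)$, and let $I_c(z)$ be the index of $\Hc$ on $V_z$. By Bott
\cite[Thms.~A, C]{Bo} (see \cite[Ch.~4]{Ra2} for Finsler metrics), $I_c$ is
a step function with finitely many discontinuities, $I_c(\bar z)=I_c(z)$,
and
\begin{equation}\label{eq:bott}
\ind(c^m)=\sum_{z^m=1}I_c(z)\qquad\text{for all }m\ge1.
\end{equation}
We need two immediate consequences. First, the right side divided by $m$ is
a Riemann sum. So the \emph{average index} exists and satisfies
\begin{equation}\label{eq:alpha}
\alpha_c:=\lim_{m\to\infty}\frac{\ind(c^m)}{m}
=\int_0^1I_c(e^{2\pi i\theta})\,d\theta,\qquad
\alpha_{c^m}=m\,\alpha_c .
\end{equation}
Second, the non-real roots in \eqref{eq:bott} come in conjugate pairs. So
$\ind(c^m)-\ind(c)$ is even for odd $m$, and has the parity of $I_c(-1)$
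for even $m$. If $c$ is prime, its good iterates are therefore
\begin{equation}\label{eq:good}
c,\ c^{1+s},\ c^{1+2s},\ \dots,
\end{equation}
where $s=1$ if $I_c(-1)$ is even and $s=2$ otherwise.

\begin{pro}\label{pro:strict}
Every closed geodesic $c$ on a Finsler manifold of dimension $n\ge2$
satisfies $\alpha_c>\ind(c)-(n-1)$.
\end{pro}

\begin{proof}
Choose a subspace $U\subset V_1$ of dimension $I_c(1)=\ind(c)$ on which
$\Hc$ is negative definite. The fields $X\in U$ with $X(0)=0$ form a
subspace of codimension at most $n-1$ in $U$, and they belong to every
$V_z$. Hence
\[
I_c(z)\ge\ind(c)-(n-1)\qquad\text{for all }z .
\]
Multiplication by the function $t\mapsto e^{2\pi i\theta t}$ maps $U$
injectively into $V_z$, where $z=e^{2\pi i\theta}$. The pullback of $\Hc$
under this map is a Hermitian form on the finite-dimensional space $U$. It
depends continuously on $\theta$ and is negative definite for $\theta=0$.
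Hence
\[
I_c(z)\ge\ind(c)\qquad\text{for all $z$ near $1$.}
\]
The first estimate is thus strict on an arc of positive length, and
integration gives the claim by \eqref{eq:alpha}.
\end{proof}

\section{Proof of the Theorem}

\begin{proof}
There is at least one closed geodesic by \cite{LF}. Suppose that all closed
geodesics are geometrically equivalent to one prime closed geodesic $c$,
and let $s$ be as in \eqref{eq:good}.

By Lemma~\ref{lem:count} and \eqref{eq:N}, only $p-1$ good iterates have
index less than $3n-3$. So one of the first $p$ good iterates, say $c^m$,
has $\ind(c^m)\ge3n-3$. By \eqref{eq:good} we have $m\le sp$.
Proposition~\ref{pro:strict}, applied to $c^m$, gives
\[
sp\,\alpha_c\ \ge\ m\,\alpha_c\ =\ \alpha_{c^m}\ >\ 2n-2 .
\]
Choose $\beta$ with $\alpha_c>\beta>(2n-2)/(sp)$. Then
$\ind(c^l)\ge\beta l$ for all but finitely many $l$. Since only every
$s$-th iterate is good, Lemma~\ref{lem:count} yields
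$N(k)\le k/(s\beta)+C$ with a constant $C$ independent of $k$. Therefore
\[
\lim_{k\to\infty}\frac{N(k)}{k}\ \le\ \frac1{s\beta}\ <\ \frac{p}{2n-2},
\]
which contradicts \eqref{eq:N}.
\end{proof}

\begin{rem}
Non-degeneracy enters only through Lemma~\ref{lem:local}, and the topology
of $M$ only through the two formulas \eqref{eq:N}. These formulas are
special to spheres, and the count does not replace the arguments of
\cite{DLW,AGKM} for other manifolds. For larger lower bounds under
additional index assumptions see \cite{AM} and the references there.
\end{rem}

\end{document}
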